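\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\gr}{\mathrm{gr}}

\title{Longitude Floer homology and the rank of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every satellite of a knot $K\subset S^3$ has knot Floer homology of dimension at least $2\dim\HFK(K)-1$. This settles the remaining case, winding number zero, of a conjecture of Shen, and strengthens the known inequality in the other cases. For each winding number we give a bound which is attained by infinitely many companions. When the winding number is zero, we also bound the top Alexander grading from below by the knot and longitude Floer homologies of $K$.
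\end{abstract}

\maketitle

\section{Introduction and main results}

The knot Floer homology of Ozsv\'ath--Szab\'o \cite{OS-knot} and Rasmussen \cite{Ras} assigns to a knot $K\subset S^3$ a group
$$\HFK(K)=\bigoplus_{a\in\Z}\HFK(K,a),$$
whose highest nonzero summand lies in the grading $a=g(K)$ \cite{OS-genus}. We use coefficients in $\F=\Z/2$ throughout. The total dimension is odd, and we denote it by $r=r(K)$.

Eftekhary \cite{Ef} introduced a parallel theory, the \emph{longitude Floer homology}, in which the longitude takes the place of the meridian. His main theorem identifies it with the top knot Floer group of the Whitehead double of $K$. Hedden \cite{Hed} extended this to all framings: the top group of the $n$-twisted double is the knot Floer homology of the core of $n$-surgery on $K$, which we write as $\HFL_n(K)$. Set
$$\ell=\ell(K)=\min_{n\in\Z}\dim\HFL_n(K).$$
It is known that $\ell\geq r-1$. Thus a Whitehead double always has larger knot Floer homology than its nontrivial companion.

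In this paper we replace the Whitehead pattern by an arbitrary knot $P\subset D^2\times S^1$. Let $w\geq0$ be its winding number and $P(K)$ the resulting satellite. We call $P$ \emph{proper} if it is neither contained in a ball nor isotopic to the core.

Shen \cite[Conjecture 1.2]{Shen} conjectured that $\dim\HFK(P(K))\geq r$, where patterns in a ball must of course be excluded, and proved this for $(1,1)$-patterns. Baldwin, Hanselman and Sivek \cite[Theorem 1.4]{BHS} proved it for all patterns with $w\geq1$, and also for generalized satellites in rational homology spheres. Their theorem does not cover $w=0$. We show the following.

\begin{thm}\label{thm:main}
Let $K\subset S^3$ be a nontrivial knot and $P$ a proper pattern with winding number $w$. Then
$$\dim\HFK(P(K))\ \geq\ \begin{cases}4r-3& \text{if } w=0,\\ 3r&\text{if } w=1,\\ \tfrac12(3w-2)(r-1)&\text{if } w\geq2.\end{cases}$$
Once the last bound is rounded up to an odd integer, these bounds are optimal. If $K$ is alternating of signature zero, then for every $w$ some pattern attains the bound.
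\end{thm}

\begin{cor}\label{cor:main}
For every nontrivial $K$ and every proper $P$,
$$\dim\HFK(P(K))\geq 2\dim\HFK(K)-1.$$
Equality is attained by a $2$-cable if $\ell=r-1$. It is possible only if $w=2$ and $\ell=r-1$.
\end{cor}

In particular Shen's conjecture holds. For nontrivial $K$, his inequality is an equality only for the core, which answers one of the questions of Lidman recorded in \cite{Shen}.

For winding number zero, almost all of the rank of the companion is already visible in the top grading. This extends the role of longitude Floer homology from Whitehead doubles to all such patterns.

\begin{thm}\label{thm:top}
If $K$ is nontrivial and $P$ is a proper pattern with winding number zero, then
$$\dim\HFK\big(P(K),g(P(K))\big)\ \geq\ \min\{\ell,r\}\ \geq\ r-1.$$
When $\ell=r-1$, a twisted Whitehead double attains this bound.
\end{thm}

For $w\geq2$ we can often find the smallest satellite of a given knot exactly. Recall from \cite{Han,BS} that there are integers $r_0=\hat r_0(K)$ and $\hat\nu$ such that $\dim\HF(S^3_{p/q}(K))=qr_0+|p-q\hat\nu|$ for coprime $p\neq0$ and $q>0$. Let $\tau$ and $\varepsilon$ be the usual concordance invariants of $K$.

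\begin{thm}\label{thm:exact}
Let $K$ be nontrivial and $w\geq2$. Every pattern with winding number $w$ satisfies
$$\dim\HFK(P(K))\geq B:=w\ell+(w-2)r_0.$$
If $\varepsilon=0$ or $w\leq4$, the minimum over all such patterns is the odd one of the numbers $B$ and $B+1$, and it is attained by a cable. Otherwise the minimum is at most $B+w-3$.
\end{thm}

Like \cite{Shen,BHS}, we use the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW}. We cut the curve of the pattern along a meridian, and show in Section~\ref{sec:basic} that every resulting piece meets the curve of the companion at least $(r-1)/2$ times. It then remains to count pieces. For $w\geq2$ this is done with the Torres formula. For $w=0$ we insert the pattern into the zero surgery on a torus knot, which is the setting of longitude Floer homology, and use the Thurston norm.

\section{Construction of the curves}\label{sec:curves}

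Let $T$ be the boundary of $D^2\times S^1$ with a small open disk removed, and call its boundary circle $p$ the \emph{puncture}. We draw the meridian $\mu$ vertically and the longitude $\lambda$ horizontally. In the plane covering $T$ the punctures lie at $(\frac12+\Z)\times\Z$, and $\mu$ lifts to the lines $x\in\Z$.

A \emph{curve} is a primitive closed curve or a proper arc, considered up to homotopy, with endpoints free to slide. It is \emph{peripheral} if it can be homotoped into $p$, and \emph{vertical} if it is a closed curve parallel to $\mu$. A curve with an $n$-dimensional local system is counted as $n$ copies of that curve. We write $i(\cdot,\cdot)$ for the minimal intersection number.

Let $N$ be the exterior of $P$ in $D^2\times S^1$ and $m$ the meridian of $P$. Then
$$H_1(N)=\Z m\oplus\Z\lambda,\qquad [\mu]=wm.$$
If $P$ is not contained in a ball, $N$ is irreducible with incompressible boundary. Let $\overline T$ be the possibly disconnected cover of $T$ with deck group $H_1(N)$. For $w>0$ it consists of $w$ punctured planes. For $w=0$ it consists of punctured cylinders, indexed by $a\in\Z$, in which $\mu$ lifts to the circles $x\in\Z$.

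Choose an admissible doubly pointed bordered diagram for $P$. Let $D$ be the type D structure which counts holomorphic curves missing both base points. By \cite[Theorem 11.19]{LOT}, or \cite{Zarev} for knots which are not null-homologous, pairing with $D$ computes the knot Floer homology of $P$ in any closed manifold containing the solid torus.

The classification of type D structures by curves, \cite[Theorem 4.3]{HKK} and \cite[Section 5]{KWZ}, assumes a $\Z$-grading. We obtain one by passing to $\overline T$. The structure $D$ is graded by a set on which the bordered grading group $G$ acts, together with the Alexander shift \cite[Chapters 10 and 11]{LOT}. The central Maslov element $\kappa\in G$ acts freely, since there are no provincial periodic domains. Modulo $\kappa$, the grading places each generator on a lift to $\overline T$ of one of the two parametrizing arcs. Choosing a representative of each $\kappa$-orbit makes $D$ a bounded $\Z$-graded complex over the algebra of a compact part of $\overline T$.

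Hence $D$ is equivalent, preserving gradings, to a finite sum of curves in $\overline T$ with local systems. The $\Z/2$-grading orients these curves, as in \cite[Section 6]{HRW}. Discard the peripheral ones, and denote the remaining collection, or its projection to $T$, by $\delta$.

We will only glue in exteriors $M$ of knots in $S^3$, including the unknot, by various boundary identifications. The curve $\gamma_M$ of \cite{HRW} is then a collection of closed curves, none of them peripheral (see Lemma~\ref{lem:words}). So the discarded curves pair trivially with it. The pairing theorem and the computation of morphism spaces between curves (\cite[Sections 2, 4 and 6]{HRW}, \cite[Section 5]{KWZ}) take the following form.

\begin{thm}\label{thm:pair}
Let $Y=M\cup(D^2\times S^1)$. Then
$$\dim\HFK(Y,P)\geq i(\gamma_M,\delta).$$
The difference is even, and it is zero unless a closed component of $\delta$ is parallel to a component of $\gamma_M$. The same holds in each relative $\SpinC$ structure, using the corresponding lift of $\gamma_M$ to $\overline T$. The Euler characteristic of each such summand is the algebraic intersection number, up to one overall sign.
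\end{thm}

Here $\HFK(Y,P)$ is the sutured Floer homology of the exterior with two meridional sutures.

A closed component of $\delta$ lifts to $\overline T$. It is therefore null-homologous if $w>0$, and homologous to a multiple of $\mu$ if $w=0$. In particular, vertical components occur only when $w=0$. We need to know where they lie.

Suppose that $w=0$, and write $\delta^a$ for the part of $\delta$ in the $a$-th cylinder. For any gluing, $\delta^a$ computes the summand in Alexander grading $a$, up to an overall shift. Forgetting the second base point gives the type D structure $D_0$ of the solid torus, with the same generators and the same $G$-set grading. Its curve is a single vertical circle. Normalize the coordinate $x$ so that this circle is $x=0$.

\begin{lem}\label{lem:vertical}
Every vertical component of $\delta^a$ is homotopic to the circle $x=0$.
\end{lem}

\begin{proof}
The structure $D_0$ is equivalent to one with a single generator $y_0$ and differential $y_0\mapsto\rho\otimes y_0$, where $\rho$ is $\rho_{12}$ or $\rho_{23}$. Thus $u=\kappa\,\gr(\rho)$ fixes $\gr(y_0)$. The stabilizer of $\gr(y_0)$ is generated by the grading of the periodic domain given by the meridian disk. Since $u$ has homological component $\pm\mu$, it generates this stabilizer.

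A vertical component of $\delta$ has a homogeneous generator $y$ whose grading is fixed by $u^n$ for some $n>0$. Write $\gr(y)=f\cdot\gr(y_0)$ with $f\in G$. Then $f^{-1}u^nf$ is a power of $u$, and comparing homological components shows that it is $u^n$. Two elements of $G$ commute only if their homological components have intersection number zero. Hence the homological component of $f$ is a multiple of $\mu$, so $y$ and $y_0$ have the same horizontal position.
\end{proof}

We also record two facts about the Thurston norm $\|\cdot\|$. First, it is additive when an irreducible manifold is cut along an incompressible torus \cite[Proposition 3.5]{EN}. Second, let $E$ be an irreducible knot exterior with incompressible boundary and meridian $m$, and let $S$ be the set of relative $\SpinC$ structures supporting its knot Floer homology. The norm detection theorem of \cite{FJR} for toral boundary says that
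\begin{equation}\label{eq:width}
\max_{\spinc,\spinc'\in S}\varphi(\spinc-\spinc')=\|\varphi\|_E+|\varphi(m)|\qquad\text{for all }\varphi\in H^1(E).
\end{equation}

\section{Basic properties}\label{sec:basic}

Fix a knot $K\subset S^3$ with curve $\gamma_K$, and put $k=(r-1)/2$. Cutting $T$ along $\mu$ gives a pair of pants $Q$ with cuffs $\partial_L$, $\partial_R$ and $p$. The \emph{seams} $s_L$ and $s_R$ are the horizontal segments joining $p$ to $\partial_L$ and to $\partial_R$. A path in $Q$ spells a word: write $L$ or $R$ when it crosses the corresponding seam upwards, and $L^{-1}$ or $R^{-1}$ when it crosses downwards.

We recall the description of $\gamma_K$ from \cite[Theorems 1 and 2]{KWZ2}. It meets $\mu$ once, and $\gamma=\gamma_K\cap Q$ consists of an arc from $\partial_L$ to $\partial_R$ together with some closed curves. Each closed curve spells a cyclically reduced word involving both letters. The word of the arc reduces to $L^iW_0R^j$, where $W_0$ is either empty or begins with $R^{\pm1}$ and ends with $L^{\pm1}$. Sliding the endpoints changes only $i$ and $j$. We call $W_0$ and the cyclic words the \emph{words of $K$}.

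A \emph{syllable} is a maximal power of one letter. A \emph{turn} is a pair of consecutive letters with exponents of opposite sign. A reduced word is \emph{alternating} if all of its consecutive pairs are turns.

The words describe the reduced knot Floer complex over $\F[U,V]/(UV)$. Its generators are the intersections of $\gamma$ with the vertical arc from $p$ to $p$. A syllable $R^{\pm n}$ is an arrow labelled $V^n$, and a syllable $L^{\pm n}$ is an arrow labelled $U^n$. The two kinds of arrow point in opposite vertical directions, say downwards for $R$ and upwards for $L$. In the presence of a local system, each generator stands for a vector space and each arrow for an isomorphism.

There are $k$ syllables of each kind. By \cite[Theorem A.11]{LOT},
$$\dim\HFL_n(K)=\#\{\text{letters}\}+|n-2\tau|.$$
So there are $\ell$ letters in all, and by symmetry $\ell/2$ of each kind. The consecutive pairs which are not turns are the vertical segments of the curve when it is pulled tight. Their number is $r_0$ \cite{Han}.

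The next lemma is a form of the familiar constraints imposed by $\partial^2=0$. The maps $\Phi$ and $\Psi$ in its proof are the base point actions of \cite{Sar}.

\begin{lem}\label{lem:words}
The words of $K$ have the following properties.
\begin{enumerate}
\item If a one-letter syllable forms a turn on one side, then it has a neighboring letter on the other side, and does not form a turn with it.
\item If two one-letter syllables form a turn, then their word is the cyclic word $LRL^{-1}R^{-1}$ or its inverse.
\end{enumerate}
In particular, no word of $K$ contains an alternating subword of length three, $W_0$ neither begins nor ends with a turn, and $\gamma_K$ has no peripheral component.
\end{lem}

\begin{proof}
Lift the basis above to the reduced complex $C$ over $\F[U,V]$. Write $\partial=\partial_0+U\partial_1+\cdots$, with each $\partial_i$ defined over $\F[V]$. Then $\partial_1$ is a chain map of $(C/U,\partial_0)$. Modulo $V$ it is the map $\Phi$ given by the one-letter $L$-arrows.

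The cycles of $C/U$ are spanned by the generators which are not sources of $R$-arrows. The cycles which are torsion in homology are spanned by the targets of $R$-arrows. Hence $\Phi$ preserves both spans.

Consider a one-letter $L$-arrow $y\to y'$, so that $y'$ is above $y$. A turn at $y$ means that $y$ is the target of an $R$-arrow. Then $y'$ is a target too, so the curve continues upwards from $y'$ without a turn. A turn at $y'$ means that $y'$ is a source. Then $y$ is a source too, so the curve continues downwards from $y$ without a turn. The same argument applies with the letters exchanged, and this proves (1).

Let $\Psi$ be the map given by the one-letter $R$-arrows. The coefficient of $UV$ in $\partial^2=0$ says that $\Phi\Psi=\Psi\Phi$. Two one-letter syllables forming a turn are composable arrows. So there is a second path between the same two generators, using the letters in the other order. The four arrows form a closed component, which proves (2).
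\end{proof}

By part (1), every letter belongs to a pair which is not a turn, so $2r_0\geq\ell$. If $W_0$ is empty, there are $\ell$ consecutive pairs and at most $r-1$ turns. Otherwise there are $\ell-1$ pairs and at most $r-2$ turns. We conclude that
\begin{equation}\label{eq:numbers}
k\leq\ell/2\leq r_0\leq\ell,\qquad \ell-r_0\leq r-1.
\end{equation}

We estimate intersection numbers by the classical method of resolving crossings.

\begin{lem}\label{lem:smooth}
Let $c$ be a generic closed curve in $S^2$, with two or three marked points in distinct complementary regions. By resolving double points and deleting components, $c$ may be changed into a simple closed curve or a figure eight, respectively, with one marked point in each region. In the first case we may retain any prescribed point of $c$ which is not a double point.
\end{lem}

\begin{proof}
Color the regions as a checkerboard. For each color, the graph whose vertices are the regions of that color and whose edges are the double points is connected. A resolution which merges two distinct regions keeps the curve connected. So we may merge unmarked regions into their neighbors in these graphs, until any remaining unmarked region is alone in its color.

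A curve with $n$ double points has $n+2$ regions. If no unmarked region remains, we are therefore done. Otherwise exactly one remains, and the graph of the other color has one fewer edge than vertices. It is then a path, so the curve is a chain of two or three lobes, each containing a marked point. Split off an end lobe and delete it. In the first case, choose a lobe which does not carry the prescribed point.
\end{proof}

\begin{prop}\label{prop:cost}
Let $c$ be an arc or closed curve in $Q$ which cannot be homotoped into a cuff. The number of intersections of $c$ with any transverse representative of $\gamma$ is at least
\begin{enumerate}
\item $\ell/2$, if $c$ joins $p$ to $\partial_L$ or to $\partial_R$;
\item $r_0$, if $c$ joins $\partial_L$ to $\partial_R$;
\item $\ell$, if both ends of $c$ lie on $\partial_L$, or both on $\partial_R$;
\item $r$, if both ends of $c$ lie on $p$, or if $c$ is closed.
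\end{enumerate}
\end{prop}

\begin{proof}
We first simplify $c$ without adding intersections. If it joins different cuffs, erase loops until it is simple. In the other cases, any two cuffs not containing an end of $c$ lie in different regions of $Q-c$. Indeed, a simple arc joining them and missing $c$ would confine $c$ to an annulus around the third cuff. Collapse the cuffs to points and apply Lemma~\ref{lem:smooth}. We may thus assume that $c$ is an essential simple arc of the same type, or a figure eight separating the three cuffs.

In case (1), $c$ is isotopic to a seam. The bound follows because there are $\ell/2$ letters of each kind.

In the other cases every region of $Q-c$ is an annulus around a cuff. Denote the regions which occur by $O_L$, $O_R$ and $O_p$. After an isotopy we may assume that $s_L$ avoids $O_R$, that $s_R$ avoids $O_L$, and that both seams meet $O_p$ in spanning arcs. For a figure eight, one seam may have to pass through the double point.

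Cut $\gamma$ at its intersections with $c$ into \emph{blocks}. The reduced word of a block in $O_L$ is a power of $L$, that of a block in $O_R$ is a power of $R$, and that of a block in $O_p$ is alternating. In particular every closed component of $\gamma$ meets $c$. Now cancel letters between blocks until all words are reduced. The surviving letters of each block are consecutive. We say that the block \emph{supplies} those which belong to a word of $K$. By Lemma~\ref{lem:words}, a block in $O_p$ supplies at most two letters, and if it supplies two then they form a turn.

In case (2) the only region is $O_p$. Each of the $r_0$ pairs which are not turns therefore has an intersection point between its letters.

In case (3), suppose that the ends lie on $\partial_L$; the other case is symmetric. The regions are $O_p$ and $O_R$. Each of the $\ell/2$ letters $L^{\pm1}$ is supplied by a different block in $O_p$. The first block of the arc is not one of these, since otherwise $W_0$ would begin with a turn. The last block of the arc lies in $O_R$. So these $\ell/2$ blocks have both endpoints on $c$, which gives $\ell$ intersections.

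If $c$ is an arc from $p$ to $p$, the regions are $O_L$ and $O_R$. The $k$ syllables in $L$ require $k$ different blocks in $O_L$. The first block of the arc lies in $O_L$ and supplies nothing. This gives $2k+1=r$ intersections.

Finally let $c$ be a figure eight. Call the blocks in $O_L$ or $O_R$ \emph{lateral}. Of any two consecutive blocks, at least one is lateral. We charge each syllable to a block, as follows.
\begin{itemize}
\item If the syllable is a single letter supplied by a block in $O_p$, charge that block.
\item Otherwise, if some letter of it is supplied by a lateral block, charge that block.
\item In the remaining case it has two equal consecutive letters supplied by blocks in $O_p$. These letters cannot be consecutive within one block, so a lateral block lies between them. Charge that block.
\end{itemize}
A lateral block is charged at most once, and the first and last blocks of the arc are not charged at all. By Lemma~\ref{lem:words}(2), a block in $O_p$ is charged at most once unless its component has the word $LRL^{-1}R^{-1}$ or its inverse. Such a component has four syllables. It also has at least four blocks, because the number of blocks is even and two blocks supply at most three of its letters.

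Thus each closed component meets $c$ at least as often as it has syllables, and the arc meets $c$ at least once more often. The total is at least $2k+1=r$.
\end{proof}

From now on $K$ is nontrivial, so $k\geq1$. Put $\gamma_K$, $\delta$ and $\mu$ in pairwise minimal position, for instance by slightly perturbing geodesics. Cut the non-vertical components of $\delta$ along $\mu$. We call the resulting arcs and closed curves in $Q$ the \emph{pieces} of $\delta$. None of them can be homotoped into a cuff. The \emph{cost} of a piece is its number of intersections with $\gamma_K$. Theorem~\ref{thm:pair}, Proposition~\ref{prop:cost} and \eqref{eq:numbers} give the following.

\begin{cor}\label{cor:cost}
The dimension of $\HFK(P(K))$ is at least the total cost of the pieces. Every piece costs at least $\ell/2\geq k$, and pieces of types {\rm(3)} and {\rm(4)} cost at least $2k$. Moreover, $\gamma_K$ has positive intersection number with every non-peripheral curve.
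\end{cor}

For the last statement, a non-peripheral curve either has a piece or is vertical, and $i(\gamma_K,\mu)=1$.

\section{Examples: doubles and cables}\label{sec:examples}

Before counting pieces in general, we compute the examples which show that our bounds are sharp. If $K$ is alternating, its complex is a sum of a staircase and squares, with all arrows of length one \cite{Pet}. Hence $\ell=r-1$. If moreover the signature is zero, the staircase is a single generator, so $\varepsilon=0$ and $r_0=\ell/2$.

For the positive Whitehead double with $2\tau$ twists, Hedden's formula \cite[Theorem 1.2]{Hed} gives dimensions $\ell$, $2\ell+1$ and $\ell$ in Alexander gradings $1$, $0$ and $-1$. When $\ell=r-1$, the top group has dimension $r-1$ and the total is $4r-3$.

Connected sum with a trefoil is a proper pattern with $w=1$, and it gives dimension $3r$.

\begin{prop}\label{prop:cable}
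For $w\geq2$, some cable of $K$ with winding number $w$ has knot Floer homology of dimension at most $w\ell+(w-2)r_0+e$. Here $e=1$ if $\varepsilon=0$, and $e=|w-3|$ otherwise.
\end{prop}

\begin{proof}
After taking the mirror image we may assume $\varepsilon\geq0$. Let $q=2\tau w-1$. By \cite[Theorem 1]{HW}, the curve of the $(w,q)$-cable is obtained from $w$ consecutive columns of the picture for $K$. One moves the puncture in column $x$ and row $y$ to height $wy-qx$, and slides all punctures horizontally into one column.

The vertical line through the new punctures pulls back to the polygonal path visiting the old ones in order of height. One period of this path consists of $w-1$ straight arcs of slope $2\tau$ and one of slope $2\tau-1/(w-1)$. The dimension for the cable is at most the sum of their intersection numbers with $\gamma_K$.

Shear the picture so that slope $2\tau$ becomes horizontal, and push the words of $K$ into thin neighborhoods of the columns. Between adjacent columns, each lift of $\gamma_K$ is one segment. It is horizontal and runs between the rows if $\varepsilon=0$. If $\varepsilon=1$, it runs from just below a puncture to just above the puncture one row lower; see \cite{Han}. A horizontal arc between adjacent punctures meets $\gamma_K$ in $\ell$ points.

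Draw the remaining arc with heights $0,-\frac12,\dots,-\frac12,-1$ at the $w$ successive columns. It has $\ell/2$ intersections at each end and $r_0$ at each intermediate column. If $\varepsilon=0$, it crosses the connecting segments once. If $\varepsilon=1$ and $w\geq3$, it crosses them once in each gap between columns except the first and the last, so $w-3$ times. If $\varepsilon=1$ and $w=2$, it crosses them once. Adding these counts proves the proposition.
\end{proof}

For an alternating knot of signature zero, this upper bound is $\frac12(3w-2)(r-1)+1$.

\section{Patterns with nonzero winding number}

Suppose that $w\geq1$. Let $h=i(\delta,\mu)$, and let $n$ be the number of arcs in $\delta$. Let $E_0$ be the exterior of $P$ in $S^1\times S^2$, obtained by filling $N$ along $\mu$. Since $\delta$ has no vertical component,
$$h=\dim\HFK(S^1\times S^2,P).$$

\subsection*{Winding number at least two}

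\begin{lem}\label{lem:torres}
If $w\geq2$, then $h\geq2(w-1)$ and $n\geq w$.
\end{lem}

\begin{proof}
Index the planes of $\overline T$ by $j\in\Z/w$. Let $c_{ij}$ be the algebraic intersection number of $\delta$ with the line $x=i$ in the $j$-th plane. These numbers are the Euler characteristics of the summands of $\HFK(S^1\times S^2,P)$.

The manifold $N$ is the exterior of the link formed by $P$ and an unknotted axis with meridian $s=[\lambda]$. Let $\Delta(m,s)$ be the Alexander polynomial of this link. The Euler characteristic of knot Floer homology is $1-m$ times the Turaev torsion of the exterior \cite{FJR}. The Dehn filling formula for torsion \cite{Tu} therefore gives, after a shift of indices and an overall sign,
$$\sum_{i,j}c_{ij}s^im^j=(1-m)\frac{\Delta(m,s)}{1-s}\pmod{m^w-1}.$$
The Torres formula lets us normalize $\Delta(1,s)=1+s+\dots+s^{w-1}$.

Expand $\Delta(m,s)/(1-s)$ as a Laurent series $\sum t_{ij}s^im^j$, with $j\in\Z/w$. Then $\sum_jt_{ij}$ is $0$ for $i<0$ and $\min\{i+1,w\}$ for $i\geq0$. Since $c_{ij}=t_{ij}-t_{i,j-1}$, we find
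$$\sum_jc_{ij}=0,\qquad \sum_jj\,c_{ij}\equiv-(i+1)\pmod w\quad\text{for }-1\leq i\leq w-1.$$
Thus the vector $c_i=(c_{ij})_j$ is nonzero for $0\leq i\leq w-2$, and $c_i-c_{i-1}$ is nonzero for $0\leq i\leq w-1$. Each of these vectors has sum zero, so the absolute values of its entries add up to at least $2$.

The vectors $c_i$ give $h\geq2(w-1)$. Up to sign, $c_{ij}-c_{i-1,j}$ is the signed number of endpoints of $\delta$ between the lines $x=i-1$ and $x=i$ in the $j$-th plane. So $\delta$ has at least $2w$ endpoints.
\end{proof}

Give weight $r_0/2$ to each end of a piece on $\partial_L\cup\partial_R$, and weight $(\ell-r_0)/2$ to each end on $p$. By Proposition~\ref{prop:cost} and \eqref{eq:numbers}, every piece costs at least the sum of its weights. There are $2h$ ends of the first kind and $2n$ of the second. Hence, for $w\geq2$,
\begin{equation}\label{eq:wtwo}
\dim\HFK(P(K))\geq hr_0+n(\ell-r_0)\geq w\ell+(w-2)r_0\geq(3w-2)k.
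\end{equation}
Together with Proposition~\ref{prop:cable} and the fact that the dimension is odd, this proves Theorem~\ref{thm:exact}.

\subsection*{Winding number one}

\begin{lem}\label{lem:eight}
If $w=1$, then $h=0$ or $h\geq8$.
\end{lem}

\begin{proof}
We have $H_1(E_0)=\Z$, and $m$ is null-homologous in $E_0$. The manifold $E_0$ is irreducible, because $P$ meets every non-separating sphere of $S^1\times S^2$ and lies in no ball. If $E_0$ is a solid torus, the sutures bound disks and $h=0$.

Otherwise let $F\subset E_0$ be a surface of minimal genus with $\partial F=m$. Its genus is positive. By \eqref{eq:width}, the two extreme $\SpinC$ summands of $\HFK(S^1\times S^2,P)$ are distinct. By \cite[Theorem 1.3]{Ju08} they are computed by decomposing along $F$ and $-F$. Each decomposition gives the complement of $F$ with three parallel sutures.

Adding two parallel sutures doubles the dimension of $\SFH$ \cite[Proposition 9.2]{Ju10}. With one suture, the complement of $F$ is taut. It is not a product, since otherwise $S^1\times S^2$ would fiber over the circle with fiber of positive genus. Its sutured Floer homology therefore has dimension at least $2$ \cite[Theorem 9.7]{Ju08}. So each extreme summand has dimension at least $4$.
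\end{proof}

\begin{prop}\label{prop:wone}
If $P$ is proper and $w=1$, then $\dim\HFK(P(K))\geq3r$.
\end{prop}

\begin{proof}
If $h\geq8$, there are at least eight pieces. The dimension is odd, so it is at least $8k+1\geq6k+3=3r$.

Suppose that $h=0$. Every component of $\delta$ is then a piece of type (4), lying in one of the strips $i<x<i+1$ of the plane $\overline T$. If there are at least three components, we are done. So assume that $\delta$ occupies one or two strips.

Let $P_t$ be obtained from $P$ by $t$ full twists. With a suitable choice of sign, twisting translates the $i$-th strip vertically by $ti$. Thus $\HFK(P_t(K))$ is a direct sum of nonzero groups, one for each occupied strip. These groups are independent of $t$, except that the Alexander grading of the $i$-th is shifted by $ti$, up to an overall shift.

If two strips are occupied, then for large $t$ the two groups lie far apart in Alexander grading. The symmetry of knot Floer homology must exchange them. The total dimension is then even, which is impossible.

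If one strip is occupied, then $g(P_t(K))$ is independent of $t$. Let $\varphi,\psi\in H^1(N)$ be the basis dual to $m,\lambda$. Additivity of the Thurston norm gives
$$2g(P_t(K))-1=\|\varphi\pm t\psi\|_N+2g(K)-1.$$
Hence $\|\psi\|_N=0$, and $\psi$ is dual to a union of tori and annuli with essential boundary. The boundary of this surface on $\partial(D^2\times S^1)$ has total class $\pm\mu$, so it consists of an odd number of meridians. Some annulus therefore joins $\mu$ to a curve on the boundary of the neighborhood of $P$. For homological reasons that curve is $m$.

It follows that $P$ meets a meridian disk once. So $P(K)=K\#K'$ for a knot $K'$, which is nontrivial because $P$ is not the core. The K\"unneth formula gives $\dim\HFK(P(K))=r\cdot\dim\HFK(K')\geq3r$.
\end{proof}

\section{Winding number zero; homology computation}

Let $P$ be proper with $w=0$. The Euler characteristic is now too weak to find the pieces we need. We find them by pairing $\delta$ with an auxiliary curve.

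Let $J=T(2,2g+1)$, with $g$ large. Glue its exterior to $D^2\times S^1$ so that the longitude of $J$ goes to $\mu$ and its meridian goes to $\lambda$. The result $Y$ is the zero surgery on $J$, up to orientation, and $P$ is null-homologous in $Y$. Write $\spinc_j$ for the $\SpinC$ structure on $Y$ whose first Chern class evaluates to $2j$ on the capped Seifert surface.

In a cylinder of $\overline T$, the curve $\gamma_J$ has a closed lift contained in $|x|<g$. This lift passes alternately above and below the punctures at $x=-g+\frac12,\dots,g-\frac12$, and then returns along a single strand. Let $\gamma_j$ be its translate by $j$. Pairing $\gamma_j$ with the circle $x=0$ computes $\HF(Y,\spinc_j)$, which vanishes exactly when $|j|\geq g$.

For large $g$, no component of $\delta$ is parallel to any $\gamma_j$. After shifting the index $a$, Theorem~\ref{thm:pair} gives
\begin{equation}\label{eq:Y}
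\dim\HFK(Y,P,\spinc_j,a)=i(\gamma_j,\delta^a).
\end{equation}
In each strip, $\gamma_j$ consists of at most two arcs, taken from a finite list independent of $g$. Since $\delta$ is a fixed compact collection, the numbers \eqref{eq:Y} are bounded independently of $g$, $j$ and $a$.

Let $a_0$ be the largest index with $\delta^{a_0}\neq\emptyset$. Apply the last statement of Corollary~\ref{cor:cost} to $K$ and to $J$. It shows that $\delta^{a_0}$ computes the top Alexander grading of both $\HFK(P(K))$ and $\HFK(Y,P)$.

\begin{lem}\label{lem:face}
We have $\HFK(Y,P,\spinc_j,a_0)\neq0$ for some $j$ with $|j|\geq g$.
\end{lem}

\begin{proof}
The exterior of $P$ in $Y$ is irreducible with incompressible boundary, and its first homology is $\Z m\oplus\Z\lambda$. Let $S$ be the set of pairs $(a,j)$ supporting $\HFK(Y,P)$. By conjugation symmetry \cite{OS-knot}, $S$ is symmetric about the origin.

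Let $\varphi$ take the values $\alpha$ on $m$ and $\beta$ on $\lambda$. By \eqref{eq:width} and additivity of the norm,
$$2\max_{(a,j)\in S}(\alpha a+\beta j)=\big(\|\varphi\|_N+|\alpha|\big)+(2g-1)|\beta|.$$
So the convex hull of $S$ is the Minkowski sum of a convex set and a segment of length $2g-1$ in the $j$-direction. Its side $a=a_0$ therefore has length at least $2g-1$. The endpoints of this side belong to $S$, and one of them has $|j|\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
When $|j|\geq g$, the curve $\gamma_j$ misses the circle $x=0$. By \eqref{eq:Y} and Lemmas~\ref{lem:vertical} and~\ref{lem:face}, $\delta^{a_0}$ has a component which is not vertical.

If this component is a single piece of type (4), it costs at least $r$. Otherwise it crosses one of the circles $x\in\Z$ in its cylinder. It then has at least two pieces, and costs at least $\ell$. Now apply Theorem~\ref{thm:pair} in the top grading. Sharpness was shown in Section~\ref{sec:examples}.
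\end{proof}

For the total dimension we need pieces in other Alexander gradings as well.

\begin{lem}\label{lem:three}
Let $g$ be sufficiently large and $|j|\geq g$. If $H=\HFK(Y,P,\spinc_j)$ is nonzero, then it is supported in at least three Alexander gradings.
\end{lem}

\begin{proof}
Take the knot Floer complex in $\spinc_j$ over $\F[U,V]$, using a strongly admissible diagram, and reduce it modulo $U^2V^2$. It has an Alexander grading in $\Z$ and a relative Maslov grading in $\Z/2j$. The entries of $\partial$ of Alexander degree zero lie in the local ring $\F[UV]/(UV)^2$. Cancelling the invertible ones gives a reduced free complex generated by $H$.

Setting $(U,V)=(0,1)$ or $(1,0)$ computes $\HF(Y,\spinc_j)=0$. If $H$ lay in a single Alexander grading, both specialized differentials would vanish. This is impossible.

Suppose that $H=H_+\oplus H_-$ lies in two gradings which differ by $b>0$. The specialized differentials are then isomorphisms
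$$\partial_V\colon H_+\to H_-,\qquad \partial_U\colon H_-\to H_+,$$
of Maslov degrees $-1$ and $2b-1$. So $\partial_U\partial_V$ is an automorphism of $H_+$ of degree $2b-2$ modulo $2j$.

If $b>1$, this forces $\dim H_+\geq|j|/(b-1)$. Both $b$ and $\dim H_+$ are bounded independently of $g$, so this fails for large $g$. If $b=1$, the coefficient of $UV$ in $\partial^2=0$ says that $\partial_U\partial_V=0$ on $H_+$. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop:wzero}
If $P$ is proper and $w=0$, then $\dim\HFK(P(K))\geq4r-3$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:face} and symmetry, $\HFK(Y,P,\spinc_j)\neq0$ for some $j\geq g$. The curve $\gamma_j$ lies in $x>0$. By Lemma~\ref{lem:three} and \eqref{eq:Y}, there are three values of $a$ for which $\delta^a$ has a component that cannot be homotoped into $x\leq0$. By Lemma~\ref{lem:vertical} these components are not vertical. So each of the three collections $\delta^a$ has a piece in $x\geq0$.

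We claim that the pieces in $x\geq0$ cost at least $4k$ in total. Suppose not. By Corollary~\ref{cor:cost} there are exactly three of them, and all are of type (1) or (2). They lie in different cylinders. Hence none has an endpoint on a circle $x=i$ with $i\geq1$, since it would continue into a second piece in the same cylinder. Each of the three therefore joins the circle $x=0$ to a puncture, and the total intersection number of $\delta$ with the circles $x=0$ is three.

By Theorem~\ref{thm:pair}, this number has the same parity as $\dim\HFK(S^1\times S^2,P,\spinc)$ for a single $\SpinC$ structure $\spinc$ on $S^1\times S^2$. There is a spectral sequence from that group to $\HF(S^1\times S^2,\spinc)$, which has even dimension. This contradiction proves the claim.

The same argument with $j\leq-g$ shows that the pieces in $x\leq0$ cost at least $4k$. Since the dimension is odd, it is at least $8k+1=4r-3$.
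\end{proof}

Propositions~\ref{prop:wzero} and~\ref{prop:wone} and inequality \eqref{eq:wtwo} prove the bounds in Theorem~\ref{thm:main}. The examples of Section~\ref{sec:examples} prove their sharpness.

For $w\neq2$ the bounds are $8k+1$, $6k+3$ and at least $7k$, all of which exceed $2r-1=4k+1$. For $w=2$, Theorem~\ref{thm:exact} says that the minimum is $2\ell+1\geq 2r-1$ and is attained by a cable. This proves Corollary~\ref{cor:main}.

\begin{remark}
Shen also conjectured that $\dim\HFK(P(K))\geq\dim\HFK(P(O))$, where $O$ is the unknot \cite[Conjecture 1.1]{Shen}. The pinching argument of \cite{HRW}, which he used for $(1,1)$-patterns, applies to $\delta$ for every pattern. One component of $\gamma_K$ is homologous to $\lambda$. Resolving its double points compatibly with the orientation gives disjoint simple closed curves, at least one of which is isotopic to $\lambda$. Thus $i(\gamma_K,\delta)\geq i(\lambda,\delta)$. The right side equals $\dim\HFK(P(O))$, because no closed component of $\delta$ is parallel to $\lambda$.
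\end{remark}

\begin{remark}
We have not determined the exact minimum in Theorem~\ref{thm:exact} when $\varepsilon\neq0$ and $w\geq5$. For the trefoil it lies between $3w-2$ and $4w-5$. We have also treated only companions in $S^3$, so our results do not extend the theorem of \cite{BHS} for other ambient manifolds.
\end{remark}

\end{document}
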